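\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[$L^p$ estimates for wave equations by transference]{$L^p$ estimates for wave equations with structured Lipschitz coefficients, by transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frey and Portal extended the fixed time $L^p$ estimates of Peral and Miyachi to operators $L=-\sum_{j=1}^d a_{j+d}\partial_j a_j\partial_j$, where $a_j$ and $a_{j+d}$ are Lipschitz functions of $x_j$, bounded above and below. Their theorem says that $(I+\sqrt L)^{-s_p}\exp(it\sqrt L)$ is bounded on $L^p(\R^d)$ for $1<p<\infty$ and $s_p=(d-1)|\frac1p-\frac12|$, and that $\exp(it\sqrt L)$ maps $W^{s_p,p}$ to $L^p$ when $s_p\le 2$. We give a short proof of both statements. A one dimensional energy inequality and a transference argument reduce them to Fourier multiplier bounds, which we also prove. No wave packets, tent spaces, adapted Hardy spaces, heat kernel bounds or Riesz transform estimates are needed.
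\end{abstract}

\maketitle

\section{Introduction}

By the work of Peral \cite{Peral} and Miyachi \cite{Miyachi}, the half wave group $\exp(it\sqrt{-\Delta})$ loses exactly
$$s_p:=(d-1)\Big|\frac1p-\frac12\Big|$$
derivatives on $L^p(\R^d)$, $1<p<\infty$. Seeger, Sogge, and Stein \cite{SSS} obtained the same estimate for Fourier integral operators, and hence for wave equations with smooth coefficients. Frey and Portal \cite{FP} found that Lipschitz regularity is enough when the variables separate, that is, for
$$L=-\sum_{j=1}^d a_{j+d}(x_j)\,\partial_j\, a_j(x_j)\,\partial_j$$
with $a_1,\dots,a_{2d}$ Lipschitz and bounded above and below by positive constants. Their main result \cite[Theorem 9.6]{FP} states that $(I+\sqrt L)^{-s_p}\exp(it\sqrt L)$ is bounded on $L^p$ for every $t\in\R$, and that $\exp(it\sqrt L)$ is bounded from $W^{s_p,p}$ to $L^p$ if $s_p\le2$. To prove it, they adapt the Hardy spaces for Fourier integral operators of \cite{HPR} to $L$. This requires a wave packet transform, heat kernel and Riesz transform bounds, and embedding theorems proven in tent spaces.

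The purpose of this paper is to prove the same theorem directly (Theorem \ref{thm:main}). Given $f$, we consider the function of $2d$ variables
$$F(y,x)=\cos(y_1\sqrt{A_1})\cdots\cos(y_d\sqrt{A_d})f(x),\qquad A_j=-a_{j+d}\partial_ja_j\partial_j .$$
It satisfies $L_xF=-\Delta_yF$, so a function of $L$ acts on $F$ as a Fourier multiplier in $y$. Moreover, the $L^p$ norm of $F$ on $[0,1]^d\times\R^d$ is comparable to that of $f$. We can therefore apply the constant coefficient estimate in $y$, for each fixed $x$, and integrate in $x$. The one obstacle is that $F$ may grow exponentially in $y$. We compensate for this by replacing $L$ with $\kappa+L$ for a large constant $\kappa$, which makes the convolution kernels decay exponentially. The constant $\kappa$ is then removed with a Cauchy integral.

This is an instance of the transference method of Calder\'on and Coifman--Weiss \cite{CW}, and it combines two ideas of Haase. Exponential growth is traded for a complex shift of the symbol, as in \cite[Section 3]{HaaseGroups}, and $f$ is recovered from $F$ by the double angle formula, as in \cite[Section 3]{HaaseCos}. Products of cosine families were used to represent wave propagators by Kannai \cite{Kannai}. Our one dimensional estimate uses the classical diagonalisation of the wave equation, as do Frey and Schippa \cite[Section 2]{FS}.

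Transference is already present in \cite{FP}, where it is applied to Marcinkiewicz symbols, one direction at a time. The simplification here comes from transferring the whole oscillatory symbol at once. The transference inequalities in \cite{FP} and in the recent work of Frey and Mesfun \cite[Section 2.1]{FM} require one dimensional wave groups that are bounded on $L^p$ uniformly in time, and \cite{FM} works under a smallness condition on $\|(\log a_j)'\|_{L^1}$. We only need exponential bounds, which Gronwall's inequality provides for all Lipschitz coefficients.

Section \ref{sec:prelim} lists the three classical results on Fourier multipliers and Fourier integrals that we quote. Section \ref{sec:1d} contains the one dimensional estimate, and Section \ref{sec:transf} the transference argument. In Section \ref{sec:eucl} we prove the required multiplier bounds, including the Peral--Miyachi estimate itself. The theorem is deduced in Section \ref{sec:wave}. No result of \cite{FP} is used. That paper also proves the invariance of its adapted Hardy spaces and treats first order perturbations of $L$; we do not address these further results.

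\section{Preliminaries}
\label{sec:prelim}

Throughout, $p\in(1,\infty)$ is fixed, and implicit constants may depend on $p$, $d$, and the coefficients. An operator $T\in B(L^2)$ is called bounded on $L^p$ if $\|Tf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$. By Fatou's lemma, it suffices to check this on $C_c^\infty$, and the inequality is preserved under strong limits in $B(L^2)$. We denote by $W^{s,p}$ the Sobolev space with norm $\|(I-\Delta)^{s/2}f\|_p$, and by $H^1$ the classical Hardy space. Complex powers are taken with the principal branch.

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\widehat K(\xi)=\int e^{-iy\cdot\xi}K(y)\,dy$. The Fourier multiplier with symbol $m$ is $T_m$, and $m\in M_p$ means that $\|m\|_{M_p}:=\|T_m\|_{B(L^p(\R^d))}$ is finite. We call $n\in C^\infty(\R^d\setminus\{0\})$ a \emph{Mikhlin symbol} if
$$[n]:=\max_{|\alpha|\le d+1}\ \sup_{\xi\ne0}|\xi|^{|\alpha|}|\partial^\alpha n(\xi)|<\infty .$$
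Mikhlin symbols form an algebra. If $n$ is one, so is $\Phi\circ n$ for every $\Phi$ that is smooth near the closure of the range of $n$.

The next theorem can be found in \cite[Chapters III and VI]{Stein}, and the one after it in \cite[Section 5]{FeS}.

\begin{Theorem}[Mikhlin, Fefferman--Stein]
\label{thm:mikhlin}
For every Mikhlin symbol $n$, we have $\|n\|_{M_p}+\|T_n\|_{B(H^1,L^1)}\lesssim[n]$.
\end{Theorem}

\begin{Theorem}[Fefferman--Stein]
\label{thm:interp}
Let $(S_z)_{0\le\re z\le1}$ be a uniformly bounded, strongly continuous family in $B(L^2(\R^d))$, holomorphic in the open strip. Assume that $\sup_{\gamma\in\R}\|S_{i\gamma}\|_{B(H^1,L^1)}<\infty$. If $1<p\le2$, then $S_{2-2/p}$ is bounded on $L^p$.
\end{Theorem}

Finally, we recall the leading term of a Fourier integral with an endpoint singularity \cite[Section 2.8]{Erdelyi}. For $\beta>0$ and $\psi\in C_c^\infty(\R)$,
\begin{equation}
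\label{eq:erdelyi}
\lim_{r\to\infty}r^\beta\int_0^\infty e^{-irv}v^{\beta-1}\psi(v)\,dv=e^{-i\pi\beta/2}\,\Gamma(\beta)\,\psi(0).
\end{equation}

\section{The one dimensional case}
\label{sec:1d}

Let $a,b:\R\to\R$ be Lipschitz, and bounded above and below by positive constants. Let $A=-b\frac{d}{dx}a\frac{d}{dx}$ be the non-negative self-adjoint operator on $L^2(\R,\frac{dx}{b})$ associated with the form $\int af'\overline{g'}\,dx$. Then $D(\sqrt A)=W^{1,2}$ and, since $a$ is Lipschitz, $D(A)=W^{2,2}$.

\begin{Prop}
\label{prop:1d}
There exists $\omega\ge0$ such that
$$\|\cos(t\sqrt A)\|_{B(L^p)}\lesssim e^{\omega t},\qquad \|\exp(-tA)\|_{B(L^p)}\lesssim1\qquad\forall t\ge0.$$
\end{Prop}

\begin{proof}
Both operators are self-adjoint and preserve real functions. We may therefore assume that $p\ge2$, and test them on a real $f\in C_c^\infty(\R)$. Set
$$u(t)=\cos(t\sqrt A)f,\qquad v(t)=\int_0^t a\,\partial_xu(r)\,dr .$$
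By the spectral theorem, $u\in C(\R;W^{2,2})\cap C^1(\R;W^{1,2})\cap C^2(\R;L^2)$, with $\partial_t^2u=-Au$ and $\partial_tu(0)=0$. Hence $u,v\in C^1(\R;W^{1,2})$, and
$$\partial_tu=b\,\partial_xv,\qquad\partial_tv=a\,\partial_xu .$$
Let $c=\sqrt{ab}$, $\rho=\sqrt{b/a}$, and $q=\frac{c\rho'}{2\rho}\in L^\infty$. The functions $w_\pm=u\pm\rho v$ satisfy
$$\partial_tw_\pm=\pm c\,\partial_xw_\pm-q\,(w_+-w_-),\qquad w_\pm(0)=f.$$
Since $W^{1,2}(\R)\subset L^p\cap L^\infty$, we can differentiate
$$E(t):=\int_\R\big(|w_+|^p+|w_-|^p\big)\,\frac{dx}{c}.$$
The transport terms contribute $\pm\int\partial_x|w_\pm|^p\,dx=0$, so that
$$E'\le p\|q\|_\infty\int_\R\big(|w_+|^{p-1}+|w_-|^{p-1}\big)\big(|w_+|+|w_-|\big)\frac{dx}{c}\le2p\|q\|_\infty E .$$
As $u=\frac12(w_++w_-)$, the first bound follows, with $\omega=2\|q\|_\infty$.

For the second bound, let $u(t)=\exp(-tA)f$. As a function with values in $W^{2,2}$, it is continuous for $t\ge0$ and $C^1$ for $t>0$, and
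\begin{equation*}
\frac{d}{dt}\int_\R|u|^p\,\frac{dx}{b}=-p(p-1)\int_\R a\,|u|^{p-2}(\partial_xu)^2\,dx\le0.\qedhere
\end{equation*}
\end{proof}

\section{The cosine families and transference}
\label{sec:transf}

From now on, $a_1,\dots,a_{2d}:\R\to\R$ are Lipschitz, and bounded above and below by positive constants. The operators $A_j=-a_{j+d}(x_j)\partial_ja_j(x_j)\partial_j$ are non-negative and self-adjoint on
$$L^2\Big(\R^d,\prod_{j=1}^d\frac{dx_j}{a_{j+d}(x_j)}\Big),$$
which is $L^2(\R^d)$ with an equivalent norm. They act on different factors of this tensor product, and thus have a joint spectral calculus. Their sum $L$ is non-negative and self-adjoint, with domain $\bigcap_jD(A_j)=W^{2,2}(\R^d)$. All functions of $L$ are defined by the spectral theorem. For $y\in\R^d$, let
$$\Cos(y):=\prod_{j=1}^d\cos(y_j\sqrt{A_j}).$$
Applying Proposition \ref{prop:1d} in each variable, we find $\omega\ge0$ such that
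\begin{equation}
\label{eq:growth}
\|\Cos(y)\|_{B(L^p)}\lesssim e^{\omega|y|_1},\qquad\|\exp(-tL)\|_{B(L^p)}\lesssim1
\end{equation}
for all $y\in\R^d$ and $t\ge0$, where $|y|_1=\sum_j|y_j|$. The first bound has a converse.

\begin{Lemma}
\label{lem:lower}
For all $f\in L^2$, we have $\|f\|_p\lesssim\int_{[0,1]^d}\|\Cos(y)f\|_p\,dy$, where both sides are allowed to be infinite.
\end{Lemma}

\begin{proof}
Write $C_j(r)=\cos(r\sqrt{A_j})$. Since $f=2C_j(r)^2f-C_j(2r)f$, \eqref{eq:growth} gives
$$\|f\|_p\lesssim\|C_j(r)f\|_p+\|C_j(2r)f\|_p\qquad\forall r\in[0,\tfrac12].$$
Integrating in $r$ yields $\|f\|_p\lesssim\int_0^1\|C_j(r)f\|_p\,dr$. Apply this for $j=1,\dots,d$ in turn.
\end{proof}

We now fix $\tau:=\omega+1$ and $\kappa:=1+d\tau^2$, and set $L_\kappa:=\kappa+L$. For each of the $2^d$ vectors $\eta\in\{-\tau,\tau\}^d$, let
$$P_\eta(\xi):=\kappa+\sum_{j=1}^d(\xi_j-i\eta_j)^2=1+|\xi|^2-2i\eta\cdot\xi\qquad\forall\xi\in\R^d.$$

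\begin{Prop}
\label{prop:transf}
Let $g$ be holomorphic on $\{\re\lambda>0\}$ and bounded on $[1,\infty)$. Assume that, for some $C$, we have $|g(\lambda)|\le Ce^{C|\lambda|^{1/2}}$ whenever $\re\lambda\ge\frac12$. Then, with a constant independent of $g$,
$$\|g(L_\kappa)\|_{B(L^p)}\lesssim\sum_{\eta\in\{-\tau,\tau\}^d}\|g\circ P_\eta\|_{M_p}.$$
\end{Prop}

\begin{proof}
Let $\varepsilon>0$ and $g_\varepsilon(\lambda)=e^{-\varepsilon\lambda}g(\lambda)$. The function $G(\zeta)=g_\varepsilon(\kappa+\sum_j\zeta_j^2)$ is holomorphic on the tube $\{\zeta\in\C^d:|\im\zeta|^2<\kappa-\frac12\}$, where it has Gaussian decay in $\re\zeta$. Define $K\in\mathcal S(\R^d)$ by $\widehat K=G|_{\R^d}$. Shifting the contour in the Fourier inversion formula shows that $K_\eta(y):=e^{-\eta\cdot y}K(y)$ is also a Schwartz function, with
$$\widehat{K_\eta}(\xi)=G(\xi-i\eta)=e^{-\varepsilon}\,e^{-\varepsilon|\xi|^2}\,e^{2i\varepsilon\eta\cdot\xi}\,g(P_\eta(\xi)).$$
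Each of the three exponential factors has $M_p$ norm at most one. Thus
\begin{equation}
\label{eq:Keta}
\|\widehat{K_\eta}\|_{M_p}\le\|g\circ P_\eta\|_{M_p}.
\end{equation}

Let $f\in L^2\cap L^p$. The map $y\mapsto\Cos(y)f$ is bounded and continuous with values in $L^2$, so it has a jointly measurable representative $F(y,x)$. With $*$ denoting convolution in $y$, we claim that
\begin{equation}
\label{eq:intertwine}
(K*F)(y,\cdot)=\Cos(y)\,g_\varepsilon(L_\kappa)f\qquad\forall y\in\R^d.
\end{equation}
Indeed, $y\mapsto\prod_j\cos(y_j\xi_j)$ is the average of the plane waves with frequencies $(\pm\xi_1,\dots,\pm\xi_d)$. At all these frequencies, $\widehat K$ takes the value $g_\varepsilon(\kappa+|\xi|^2)$. Convolution with $K$ therefore multiplies this function by $g_\varepsilon(\kappa+|\xi|^2)$, and \eqref{eq:intertwine} follows from the joint spectral calculus, with $\sqrt{A_j}$ in place of $\xi_j$.

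We next split $F$ into orthants. Let $F_\eta(y,x)=e^{-\tau|y|_1}F(y,x)$ if $\eta_jy_j>0$ for all $j$, and $F_\eta(y,x)=0$ otherwise. Then $F=\sum_\eta e^{\eta\cdot y}F_\eta$ almost everywhere, and hence
$$K*F=\sum_\eta e^{\eta\cdot y}\,(K_\eta*F_\eta).$$
Since $\tau>\omega$, \eqref{eq:growth} gives $\|F_\eta\|_{L^p(\R^{2d})}\lesssim\|f\|_p$. We use Lemma \ref{lem:lower} with \eqref{eq:intertwine}, then H\"older's inequality, and finally \eqref{eq:Keta} for each fixed $x$, to obtain
\begin{align*}
\|g_\varepsilon(L_\kappa)f\|_p&\lesssim\int_{[0,1]^d}\|(K*F)(y,\cdot)\|_p\,dy
\lesssim\sum_\eta\|K_\eta*F_\eta\|_{L^p(\R^{2d})}\\
&\le\sum_\eta\|g\circ P_\eta\|_{M_p}\|F_\eta\|_{L^p(\R^{2d})}\lesssim\sum_\eta\|g\circ P_\eta\|_{M_p}\|f\|_p .
\end{align*}
The constants do not depend on $\varepsilon$ or $g$, and $g_\varepsilon(L_\kappa)f\to g(L_\kappa)f$ in $L^2$ as $\varepsilon\to0$.
\end{proof}

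\section{The Euclidean multipliers}
\label{sec:eucl}

The following estimate is due to Peral \cite{Peral} and Miyachi \cite{Miyachi}. We prove it by writing the critical symbol as a spherical average of modulated Mikhlin symbols. Reducing the wave propagator to spherical means and singular integrals is a known idea; see, for instance, the introduction of Tao's paper \cite{Tao}.

\begin{Prop}[Peral, Miyachi]
\label{prop:PM}
For all $s\ge s_p$ and $t\in\R$, the symbol $\langle\xi\rangle^{-s}e^{it|\xi|}$ belongs to $M_p$.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:mikhlin}, dilation, complex conjugation, and duality, we may assume that $s=s_p$, $t=1$, and $p\le2$. Let $\beta=\frac{d-1}2$, and fix $\phi\in C_c^\infty(\R)$ supported in $(0,2)$, with $\phi(1)=1$. By rotation invariance,
$$\int_{S^{d-1}}e^{i\nu\cdot\xi}\,\phi\Big(\frac{\nu\cdot\xi}{|\xi|}\Big)\,d\nu=e^{i|\xi|}k(|\xi|),\qquad k(r):=\int_{S^{d-1}}e^{-ir(1-\nu_1)}\phi(\nu_1)\,d\nu .$$
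If $d=1$, then $k=1$. If $d\ge2$, the substitution $v=1-\nu_1$ gives
$$k(r)=|S^{d-2}|\int_0^1e^{-irv}v^{\beta-1}(2-v)^{\beta-1}\phi(1-v)\,dv .$$
Differentiating under the integral and using \eqref{eq:erdelyi}, we see that $r^{\beta+l}k^{(l)}(r)$ has a finite limit as $r\to\infty$ for every $l\ge0$, and that this limit is non-zero for $l=0$. Consequently, if $\chi\in C_c^\infty(\R^d)$ equals $1$ on a large enough ball, then
$$n(\xi):=\chi(\xi)\langle\xi\rangle^{-\beta}e^{i|\xi|},\qquad n_\nu(\xi):=\frac{1-\chi(\xi)}{\langle\xi\rangle^{\beta}k(|\xi|)}\,\phi\Big(\frac{\nu\cdot\xi}{|\xi|}\Big)$$
are Mikhlin symbols, uniformly in $\nu\in S^{d-1}$. By construction,
$$\langle\xi\rangle^{-\beta}e^{i|\xi|}=n(\xi)+\int_{S^{d-1}}e^{i\nu\cdot\xi}\,n_\nu(\xi)\,d\nu .$$
Multiply this identity by $\langle\xi\rangle^{i\beta\gamma}$, for $\gamma\in\R$. Since $e^{i\nu\cdot\xi}$ is the symbol of a translation, Theorem \ref{thm:mikhlin} shows that the multiplier with symbol $\langle\xi\rangle^{-\beta(1-i\gamma)}e^{i|\xi|}$ maps $H^1$ to $L^1$, with norm $\lesssim(1+|\gamma|)^{d+1}$. Theorem \ref{thm:interp} thus applies to the multipliers $S_z$ with symbols $e^{z^2}\langle\xi\rangle^{-\beta(1-z)}e^{i|\xi|}$. At $z=2-\frac2p$, we have $\beta(1-z)=s_p$.
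\end{proof}

\begin{Cor}
\label{cor:shifted}
Let $\eta\in\{-\tau,\tau\}^d$, $s\ge s_p$, and $t\in\R$. Then
$$P_\eta^{-s/2}\exp(it\sqrt{P_\eta})\in M_p,\qquad\text{and}\qquad\|P_\eta^{i\gamma}\|_{M_p}\lesssim e^{\pi|\gamma|}\quad\forall\gamma\in\R.$$
\end{Cor}

\begin{proof}
The function $N=\langle\xi\rangle^{-2}P_\eta$ is a Mikhlin symbol with real part $1$. In the formula
$$\sqrt{P_\eta}-|\xi|=\frac{\langle\xi\rangle^{-1}(1-2i\eta\cdot\xi)}{\sqrt N+\langle\xi\rangle^{-1}|\xi|},$$
the numerator and denominator are Mikhlin symbols, and the denominator has real part at least $1$. So $\sqrt{P_\eta}-|\xi|$ is a Mikhlin symbol, and so is the bracket in
$$P_\eta^{-s/2}e^{it\sqrt{P_\eta}}=\Big(N^{-s/2}e^{it(\sqrt{P_\eta}-|\xi|)}\Big)\,\langle\xi\rangle^{-s}e^{it|\xi|}.$$
Theorem \ref{thm:mikhlin} and Proposition \ref{prop:PM} give the first claim. For the second, note that $|\partial^\alpha P_\eta|\lesssim\langle\xi\rangle^{-|\alpha|}|P_\eta|$ and $|\arg P_\eta|<\frac\pi2$. By the chain rule, $[P_\eta^{i\gamma}]\lesssim(1+|\gamma|)^{d+1}e^{\pi|\gamma|/2}$, and Theorem \ref{thm:mikhlin} applies.
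\end{proof}

\section{The wave group}
\label{sec:wave}

We apply Proposition \ref{prop:transf} to $g(\lambda)=\lambda^{-s/2}e^{it\sqrt\lambda}$ and to $g(\lambda)=\lambda^{i\gamma}$. By Corollary \ref{cor:shifted}, this gives
\begin{align}
&L_\kappa^{-s/2}\exp(it\sqrt{L_\kappa})\in B(L^p)&&\forall s\ge s_p,\ t\in\R,\label{eq:KG}\\
&\|L_\kappa^{i\gamma}\|_{B(L^p)}\lesssim e^{\pi|\gamma|}&&\forall\gamma\in\R.\label{eq:bip}
\end{align}
Two standard lemmas remain. The first, which is part of the elementary calculus of sectorial operators \cite[Chapter 2]{HaaseBook}, lets us remove $\kappa$. The second compares powers of $L_\kappa$ with Sobolev norms.

\begin{Lemma}
\label{lem:cauchy}
Let $h$ be holomorphic on $\C\setminus(-\infty,0]$, with $h(\lambda)=h(0)+O(|\lambda|^{1/2})$ as $\lambda\to0$ for some $h(0)\in\C$, and $h(\lambda)=1+O(|\lambda|^{-1/2})$ as $|\lambda|\to\infty$. Then $h(L)$ is bounded on $L^p$.
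\end{Lemma}

\begin{proof}
For $\re z<0$, we have $(L-z)^{-1}=\int_0^\infty e^{tz}\exp(-tL)\,dt$. By \eqref{eq:growth}, the norm of this operator on $L^p$ is $\lesssim|\re z|^{-1}$. It therefore suffices to bound $\psi(L)$, where
$$\psi(\lambda):=h(\lambda)-1-\frac{h(0)-1}{1+\lambda}.$$
On the sector $|\arg\lambda|\le\frac{3\pi}4$, we have $|\psi(\lambda)|\lesssim\min(|\lambda|^{1/2},|\lambda|^{-1/2})$. If $\Gamma$ is the positively oriented boundary of this sector, Cauchy's formula and the spectral theorem give
$$\psi(L)=\frac1{2\pi i}\int_\Gamma\psi(z)(z-L)^{-1}\,dz .$$
Since $|\re z|=|z|/\sqrt2$ on $\Gamma$, the integral converges absolutely in $B(L^2)$ and in $B(L^p)$.
\end{proof}

\begin{Lemma}
\label{lem:sob}
For $s\in[0,2]$ and $f\in\mathcal S(\R^d)$, we have $\|L_\kappa^{s/2}f\|_p\lesssim\|f\|_{W^{s,p}}$.
\end{Lemma}

\begin{proof}
The operator $L=-\sum_j(a_{j+d}a_j\partial_j^2+a_{j+d}a_j'\partial_j)$ has bounded coefficients. Hence $B:=L_\kappa(I-\Delta)^{-1}$ is bounded on $L^2$ and on $L^p$, by Theorem \ref{thm:mikhlin}. For $u\in\mathcal S(\R^d)$, the $L^2$ valued function
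$$U(z):=L_\kappa^z(I-\Delta)^{-z}u=L_\kappa^{z-1}B(I-\Delta)^{1-z}u$$
is bounded and continuous on $0\le\re z\le1$, and holomorphic inside. Use the first expression when $\re z=0$, and the second when $\re z=1$. By \eqref{eq:bip} and Theorem \ref{thm:mikhlin}, we get $\|e^{z^2}U(z)\|_p\lesssim\|u\|_p$ on both lines. The three lines theorem, applied to $e^{z^2}\int U(z)\varphi\,dx$ for $\varphi\in C_c^\infty(\R^d)$, gives $\|U(\frac s2)\|_p\lesssim\|u\|_p$. Take $u=(I-\Delta)^{s/2}f$.
\end{proof}

We can now prove the theorem of Frey and Portal.

\begin{Theorem}
\label{thm:main}
Let $p\in(1,\infty)$, $t\in\R$, and $s\ge s_p=(d-1)|\frac1p-\frac12|$. Then
$$(I+\sqrt L)^{-s}\exp(it\sqrt L)\qquad\text{and}\qquad(I+L)^{-s/2}\exp(it\sqrt L)$$
are bounded on $L^p(\R^d)$. If $s_p\le2$, then $\exp(it\sqrt L)$ extends to a bounded operator from $W^{s_p,p}(\R^d)$ to $L^p(\R^d)$.
\end{Theorem}

\begin{proof}
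Consider the functions
$$h_0(\lambda)=e^{it(\sqrt\lambda-\sqrt{\kappa+\lambda})},\qquad h_1(\lambda)=\frac{(\kappa+\lambda)^{s/2}}{(1+\sqrt\lambda)^{s}},\qquad h_2(\lambda)=\frac{(\kappa+\lambda)^{s/2}}{(1+\lambda)^{s/2}} .$$
Each is holomorphic on $\C\setminus(-\infty,0]$. Near $0$, each is a convergent power series in $\lambda^{1/2}$. Near infinity, each is a convergent power series in $\lambda^{-1/2}$ with constant term $1$. By Lemma \ref{lem:cauchy}, the operators $h_0(L)$, $h_1(L)$, and $h_2(L)$ are bounded on $L^p$. By \eqref{eq:KG}, so is
$$\exp(it\sqrt L)\,L_\kappa^{-s/2}=h_0(L)\,L_\kappa^{-s/2}\exp(it\sqrt{L_\kappa}).$$
Composing with $h_1(L)$ or $h_2(L)$ proves the first assertion. If $s_p\le2$, we take $s=s_p$ and use Lemma \ref{lem:sob} to get
$$\|\exp(it\sqrt L)f\|_p\lesssim_t\|L_\kappa^{s_p/2}f\|_p\lesssim\|f\|_{W^{s_p,p}}\qquad\forall f\in\mathcal S(\R^d).$$
The second assertion follows by density.
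\end{proof}

In \cite{FP}, the theorem is stated on $L^p(\R^d;\C^2)$, for the diagonal operator with entries $-\sum_ja_{j+d}\partial_ja_j\partial_j$ and $-\sum_ja_j\partial_ja_{j+d}\partial_j$. Our hypotheses are symmetric in $a_j$ and $a_{j+d}$, so that statement follows by applying Theorem \ref{thm:main} to each entry.

\end{document}
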